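\documentclass[11pt,leqno]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{fullpage}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{An Elementary Proof of Orbital Stability of Smooth Solitary Waves\\
for the Novikov Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof that the smooth solitary waves of the Novikov equation with positive momentum
density $m=u-u_{xx}$ are orbitally stable under $H^1(\R)$ perturbations of $m$, with a bound that is
linear in the size of the perturbation. Earlier proofs rest on the spectrum of a nonlocal Hessian.
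We instead write the action in polar coordinates for the pair $(u,m^{-1/3})$. Its radial part is a
sum of squares that controls the residual of the profile equation, and its angular part has a sharp
lower bound given by the arithmetic--geometric mean inequality. No spectral hypothesis, eigenvalue
count or numerical computation is needed.
\end{abstract}

\section{Introduction}

The subject of this paper is the stability of smooth solitary waves of the Novikov equation
\[
u_t-u_{xxt}=u^2u_{xxx}-4u^2u_x+3uu_xu_{xx},
\]
an integrable relative of the Camassa--Holm equation with cubic nonlinearity \cite{Novikov,HW}.
We work with the momentum density $m=u-u_{xx}$, which obeys
\begin{equation}\label{e:nov}
m_t+u^2m_x+3uu_xm=0.
\end{equation}
For each speed $c>0$ and each background $k\in(0,\sqrt c/2)$, this equation has a smooth solitary
wave with $m>0$ that tends to $k$ at infinity \cite{Matsuno,EJL}.

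Ehrman, Johnson and Lafortune \cite{EJL} realized these waves as critical points of a conserved action
and applied the method of Grillakis, Shatah and Strauss \cite{GSS}. They obtained orbital stability
under two hypotheses, both supported numerically. The first is that the Hessian of the action, an
integro-differential operator, has one negative eigenvalue and a simple kernel. The second is a slope
condition of Vakhitov--Kolokolov type. Deng and Lafortune \cite{DL} recently proved both hypotheses.
They obtain the slope condition from an explicit integral. Their spectral argument splits the Hessian
by parity, treats the odd part by ground state representations, and treats the even part as a rank-one
perturbation, which is controlled by reducing a fourth-order system and constructing a supersolution.
Stability then follows from the constrained coercivity argument of \cite{EJL}.

Here we prove the stability theorem of \cite{EJL}, with neither hypothesis, and without studying the
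Hessian. When $k=1$, the profile equation says that the point $(u,\sqrt{c-1}\,m^{-1/3})$ lies on the
circle of radius $\sqrt c$. This suggests polar coordinates, and in them the action becomes
\[
\int_\R\Big[r_x^2+\Big(r-\frac cr\Big)^2\Big]dx+\int_\R\Big[r^2\theta_x^2+\frac{P}{r^2}\Big]dx,
\]
where $P$ is a cubic polynomial in $\tan\theta$. If $c$ is chosen to match the maximum of $um^{1/3}$,
then $P\ge0$, and the second integral is at least the action $d(c)$ of the wave. Since $d$ is convex,
the conservation laws force the first integral to be small. So $m$ nearly solves the profile equation,
and therefore stays near a translate of the wave. The only linear operator to be examined is the
linearized profile equation, whose kernel is found with a Wronskian.

Several ingredients have precedents. The action is that of \cite{EJL}. Bounding conserved quantities
in terms of a maximum value is the idea of Constantin and Strauss \cite{CS} for Camassa--Holm peakons.
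It was used for Novikov peakons in \cite{LLQ}, and it is combined with convexity, much as in
Section~\ref{S:coercive} below, in a recent study of cuspons \cite{Cusp}. Our estimate of the angular
integral is the Bogomolny--Modica--Mortola trick \cite{Bog,Modica}, and the separation in polar
coordinates is the one familiar from Ermakov systems \cite{RR}. The substitution used to evaluate $d$
is, up to scaling, the one applied to the slope integral in \cite{DL}. To our knowledge, the polar
form of the Novikov action and the resulting inequality \eqref{e:key} are new.

\medskip

The paper is organized as follows. Section~\ref{S:waves} describes the waves and puts the action in
polar form. Section~\ref{S:var} proves the sharp lower bound and computes $d$. Section~\ref{S:orbital}
deduces the main result, Theorem~\ref{T:main}. Well-posedness on a nonzero background is a standing
assumption in \cite{EJL}. Appendix~\ref{S:cauchy} proves what we need of it, so that our theorem is
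unconditional.

\section{Smooth Solitary Wave Solutions}\label{S:waves}

We first fix notation. The symmetry $u(x,t)\mapsto k^{-1}u(x,t/k^2)$ turns a wave with background $k$
and speed $c$ into one with background $1$ and speed $c/k^2$. We may therefore take $k=1$, and the
admissible speeds are then $c>4$. Let
\[
X:=\{m:\ m-1\in H^1(\R),\ m>0\},\qquad K:=(1-\partial_x^2)^{-1}.
\]
The set $X$ is open in $1+H^1(\R)$. To $m\in X$ we attach the functions
\[
u:=1+K(m-1),\qquad w:=m^{-1/3},\qquad q:=u/w,
\]
all of which are positive and tend to $1$ at $\pm\infty$. Given $c\ge4$, we put $\beta:=\sqrt{c-1}$ and
define $r>0$ and $\theta\in(0,\pi/2)$ by
\begin{equation}\label{e:polar}
u=r\sin\theta,\qquad \beta w=r\cos\theta.
\end{equation}
Thus
\begin{equation}\label{e:rq}
r^2=u^2+(c-1)w^2=(q^2+c-1)w^2,\qquad q=\beta\tan\theta .
\end{equation}
Since $H^1(\R)$ is a Banach algebra, each of these functions, minus its limit at infinity, depends
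smoothly on $m\in X$ as an element of $H^1(\R)$. Finally, we set
\[
P_c(q):=(q-1)^2(c-2-2q).
\]

\subsection{The Profile Equation in Polar Form}

Let $u=\phi(x-ct)$ and $m=\mu(x-ct)\in X$ be a traveling wave. By \eqref{e:nov}, the quantity
$(c-\phi^2)\mu^{2/3}$ is constant, and its limit at infinity is $c-1$. The profile equation is therefore
\begin{equation}\label{e:profile}
\phi-\phi''=\mu=\Big(\frac{c-1}{c-\phi^2}\Big)^{3/2},\qquad\text{that is,}\qquad r\equiv\sqrt c.
\end{equation}
Along a solution we have $q=\beta\phi/\sqrt{c-\phi^2}$, so that $q'=c\mu\phi'/(c-1)$. Multiplying
\eqref{e:profile} by $\phi'$ and integrating from infinity gives
\[
(\phi')^2=\phi^2-1-\frac{2(c-1)}{c}(q-1).
\]
Now substitute $\phi=\sqrt c\sin\theta$ and $\cos^2\theta=(c-1)/(q^2+c-1)$. The result is
\begin{equation}\label{e:quad}
c^2(\theta')^2=c(q^2-1)-2(q-1)(q^2+c-1)=P_c(q).
\end{equation}
For $c>4$, the cubic $P_c$ has a double zero at $q=1$ and a simple zero at $q=c/2-1>1$, and it is
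positive between them. Hence \eqref{e:profile} has exactly one orbit homoclinic to $\phi=1$. We center
it at $x=0$ and write $\phi_c$ and $\mu_c$ for the profile and its momentum density. These are the waves
considered in \cite{EJL}. Along such a wave the functions $\phi_c$, $\mu_c$, $q$ and $\theta$ are smooth
and even, have negative derivative for $x>0$, and converge exponentially at infinity together with
their derivatives. Moreover,
\begin{equation}\label{e:crest}
\max_\R q=q(0)=c/2-1.
\end{equation}

\subsection{Smooth Solitary Waves as Critical Points}

The flow of \eqref{e:nov} conserves the two smooth, translation invariant functionals on $X$ given by
\[
\F(m):=\int_\R\big[(m-1)(u-1)+2m-3m^{2/3}+1\big]dx,\qquad
\G(m):=\int_\R\big[w_x^2+(w-w^{-1})^2\big]dx;
\]
see Appendix~\ref{S:cauchy}. Note that $2m-3m^{2/3}+1=(m^{1/3}-1)^2(2m^{1/3}+1)$ is integrable.
We define the action by
\[
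\Lambda_c:=(c-1)\G-\F .
\]
It is $(c-1)/9$ times the action of \cite{EJL}. Everything that follows rests on the next identity.

\begin{lemma}\label{L:polar}
For all $m\in X$ and $c\ge4$,
\begin{equation}\label{e:identity}
\Lambda_c(m)=\int_\R\Big[r_x^2+\Big(r-\frac cr\Big)^2+r^2\theta_x^2+\frac{P_c(q)}{r^2}\Big]dx.
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives $\int(m-1)(u-1)\,dx=\int[u_x^2+(u-1)^2]\,dx$, and so
\begin{align*}
-\F(m)&=\int_\R\big[u_x^2+(u-1)^2-2(m-1)(u-1)-2m+3m^{2/3}-1\big]dx\\
&=\int_\R\big[u_x^2+u^2+(3-2q)w^{-2}-2\big]dx,
\end{align*}
where we used $mu=qw^{-2}$. Adding $(c-1)\G(m)$, we obtain
\[
\Lambda_c(m)=\int_\R\big[u_x^2+\beta^2w_x^2+r^2+(c+2-2q)w^{-2}-2c\big]dx .
\]
By \eqref{e:polar}, $u_x^2+\beta^2w_x^2=r_x^2+r^2\theta_x^2$. By \eqref{e:rq},
\[
(c+2-2q)w^{-2}=\frac{(c+2-2q)(q^2+c-1)}{r^2}=\frac{c^2+P_c(q)}{r^2}.
\]
Since $r^2+c^2/r^2-2c=(r-c/r)^2$, the identity follows.
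\end{proof}

\begin{lemma}\label{L:crit}
For each $c>4$, the wave $\mu_c$ is a critical point of $\Lambda_c$.
\end{lemma}

\begin{proof}
Regard $P_c$ as a function of $\theta$. At $r\equiv\sqrt c$, the first variation of \eqref{e:identity}
in a direction $(\delta r,\delta\theta)\in H^1\times H^1$ is
\[
\int_\R\Big[2c^{-3/2}\big(c^2(\theta')^2-P_c\big)\,\delta r
+c^{-1}\big(\partial_\theta P_c-2c^2\theta''\big)\,\delta\theta\Big]dx.
\]
The first coefficient vanishes by \eqref{e:quad}. So does the second, as one sees by differentiating
\eqref{e:quad} and recalling that $\theta'\ne0$ for $x\ne0$.
\end{proof}

\section{Variational Properties of $\Lambda_c$}\label{S:var}

In this section we bound the action from below by an explicit function of the speed, and we show that
this function is strictly convex.

\subsection{A Sharp Lower Bound}

The angular part of \eqref{e:identity} is nonnegative as long as $q\le c/2-1$. Guided by
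\eqref{e:crest}, we assign to each $m\in X$ the speed
\[
c(m):=2+2\sup_{\R}q\ \ge4 .
\]
This is a continuous, translation invariant function on $X$, and $c(\mu_c)=c$. We also define
\[
d(c):=4\int_1^{c/2-1}\frac{\beta\sqrt{P_c(q)}}{q^2+c-1}\,dq,\qquad c\ge4.
\]

\begin{proposition}\label{P:key}
Let $m\in X$, and define $r$ using the speed $c=c(m)$. Then
\begin{equation}\label{e:key}
\Lambda_c(m)\ \ge\ d(c)+\big\|r-\sqrt c\,\big\|_{H^1}^2 .
\end{equation}
Furthermore, $\Lambda_c(\mu_c)=d(c)$ for all $c>4$.
\end{proposition}

\begin{proof}
We have $|r-c/r|=(1+\sqrt c/r)\,|r-\sqrt c|\ge|r-\sqrt c|$, so the first two terms in
\eqref{e:identity} contribute at least $\|r-\sqrt c\|_{H^1}^2$. By the choice of $c$, we have
$P_c(q)\ge0$ on all of $\R$. Therefore
\begin{equation}\label{e:amgm}
r^2\theta_x^2+\frac{P_c(q)}{r^2}\ \ge\ 2\sqrt{P_c(q)}\,|\theta_x|
=\frac{2\beta\sqrt{P_c(q)}}{q^2+c-1}\,|q_x| .
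\end{equation}
As $x$ runs over $\R$, the function $q$ goes from $1$ to its supremum $c/2-1$ and back to $1$. The
integral of the right side is thus at least $d(c)$, which proves \eqref{e:key}. For $m=\mu_c$, we have
$r\equiv\sqrt c$, equality holds in \eqref{e:amgm} by \eqref{e:quad}, and $q$ is monotone on each
half-line. Hence $\Lambda_c(\mu_c)=d(c)$.
\end{proof}

\subsection{Analysis of the Function $d$}

\begin{lemma}\label{L:d}
For all $c>4$ we have $d''(c)>0$ and $d'(c)=\G(\mu_c)$.
\end{lemma}

\begin{proof}
Put $\alpha=\sqrt{c-4}$ and $D(s)=s^2-2\beta s+c$, and substitute $s=\sqrt{c-2-2q}$. Then
$2(q-1)=\alpha^2-s^2$ and $4(q^2+c-1)=D(s)D(-s)$. Since $D(-s)-D(s)=4\beta s$, we find
\[
d(c)=\int_0^\alpha\frac{8\beta s^2(\alpha^2-s^2)}{D(s)D(-s)}\,ds
=2\int_{-\alpha}^{\alpha}\frac{s(\alpha^2-s^2)}{D(s)}\,ds .
\]
Polynomial division gives $s(\alpha^2-s^2)=-(s+2\beta)D(s)-cD'(s)$, and hence
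\[
d(c)=2c\,\ell-8S,\qquad S:=\sqrt{(c-1)(c-4)},\qquad \ell:=\log\frac{c-2+S}{c-2-S}.
\]
Here $S'=(2c-5)/(2S)$ and $(c-2)^2-S^2=c$, so that $\ell'=(c+2)/(cS)$. It follows that
\[
d'(c)=2\ell-6\sqrt{\frac{c-4}{c-1}},\qquad
d''(c)=\frac{2(c+2)}{cS}-\frac{9}{(c-1)S}=\frac{(2c+1)(c-4)}{c(c-1)S}>0.
\]

For the second claim, let $m_\tau=1+\tau(\mu_c-1)$ with $\tau>0$, so that $u_\tau=1+\tau(\phi_c-1)$. Both
functions are largest at $x=0$. Thus $c_\tau:=c(m_\tau)=2+2u_\tau(0)m_\tau(0)^{1/3}$ is smooth in $\tau$,
with $\partial_\tau c_\tau>0$ and $c_1=c$. By Proposition~\ref{P:key}, the function
\[
\tau\mapsto\Lambda_{c_\tau}(m_\tau)-d(c_\tau)=\Lambda_c(m_\tau)+(c_\tau-c)\G(m_\tau)-d(c_\tau)
\]
is nonnegative and vanishes at $\tau=1$, so its derivative vanishes there. By Lemma~\ref{L:crit}, this
derivative equals $\big(\G(\mu_c)-d'(c)\big)\,\partial_\tau c_\tau|_{\tau=1}$.
\end{proof}

\section{Orbital Stability Analysis}\label{S:orbital}

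We now fix a speed $c_0>4$ and write $\mu=\mu_{c_0}$ and $\phi=\phi_{c_0}$. The distance to the orbit
of the wave is
\[
\rho(m):=\inf_{x_0\in\R}\|m-\mu(\cdot-x_0)\|_{H^1}.
\]
The letter $C$ denotes positive constants that depend only on $c_0$. We always take $\delta>0$ so small
that $\rho(m)\le\delta$ implies $m\ge1/2$.

\subsection{Coercivity near the Orbit}\label{S:coercive}

We begin by showing that $\rho$ is controlled by the residual of the profile equation,
\[
N(m):=u^2+(c_0-1)w^2-c_0 .
\]

\begin{lemma}\label{L:res}
There is a $\delta>0$ such that $\rho(m)\le C\|N(m)\|_{H^1}$ whenever $\rho(m)\le\delta$.
\end{lemma}

\begin{proof}
The map $N:X\to H^1$ is smooth and commutes with translations. We have $N(\mu)=0$ and
\[
N'(\mu)h=-\tfrac23(c_0-1)\mu^{-5/3}\,(h-QKh),\qquad Q:=\frac{3\phi\mu^{5/3}}{c_0-1}.
\]
At infinity $Q$ tends to $Q_\infty=3/(c_0-1)<1$. Since $\|K\|\le1$, the operator $I-Q_\infty K$ is
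invertible on $H^1$. By Rellich's theorem, $(Q-Q_\infty)K$ is compact on $H^1$. Hence $N'(\mu)$ has
closed range. If $N'(\mu)h=0$, then $\psi=Kh\in H^3$ solves $\psi''=(1-Q)\psi$. So does $\phi'$, by
differentiating \eqref{e:profile}. The Wronskian of these two solutions is constant and tends to zero
at infinity. Thus $\psi$ is a multiple of $\phi'$, and $h$ is a multiple of $\mu'$. By the open mapping
theorem,
\begin{equation}\label{e:lin}
\|h\|_{H^1}\le C\|N'(\mu)h\|_{H^1}\qquad\text{whenever }\langle h,\mu'\rangle_{H^1}=0 .
\end{equation}

Take $\delta<\|\mu-1\|_{H^1}$. As $|x_0|\to\infty$, the quantity $\|m-\mu(\cdot-x_0)\|_{H^1}^2$ tends to
$\|m-1\|_{H^1}^2+\|\mu-1\|_{H^1}^2>\delta^2$, so the infimum defining $\rho(m)$ is attained. After
translating $m$, we may write $m=\mu+h$ with $\|h\|_{H^1}=\rho(m)$, and minimality gives
$\langle h,\mu'\rangle_{H^1}=0$. Now \eqref{e:lin} and Taylor's formula yield
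$\rho(m)\le C\|N(m)\|_{H^1}+C\rho(m)^2$. For small $\delta$, the last term is absorbed on the left.
\end{proof}

Next, fix a compact neighborhood $I\subset(4,\infty)$ of $c_0$. By Lemma~\ref{L:d}, there is a $\gamma>0$
with $d''\ge4\gamma$ on $I$. We take $I$ to be an interval and define the conserved functional
\[
\V(m):=\Lambda_{c_0}(m)-\Lambda_{c_0}(\mu)+\frac{1}{4\gamma}\big(\G(m)-\G(\mu)\big)^2 .
\]
Adding the square of a constraint in this way is a standard device; see \cite{Stuart}.

\begin{proposition}\label{P:coercive}
There is a $\delta>0$ such that $\rho(m)^2\le C\,\V(m)$ whenever $\rho(m)\le\delta$.
\end{proposition}

\begin{proof}
Decrease the $\delta$ of Lemma~\ref{L:res} so that $\rho(m)\le\delta$ implies $c:=c(m)\in I$. Define $r$
using this speed, and put $\eta=\G(m)-\G(\mu)$. We have $\Lambda_{c_0}=\Lambda_c-(c-c_0)\G$ and
$\Lambda_{c_0}(\mu)=d(c_0)$, while $\G(m)=d'(c_0)+\eta$ by Lemma~\ref{L:d}. Hence
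Proposition~\ref{P:key} gives
\begin{equation}\label{e:main}
\Lambda_{c_0}(m)-\Lambda_{c_0}(\mu)\ \ge\ \|r-\sqrt c\,\|_{H^1}^2
+\big[d(c)-d(c_0)-(c-c_0)d'(c_0)\big]-(c-c_0)\eta .
\end{equation}
The bracket is at least $2\gamma(c-c_0)^2$, and $(c-c_0)\eta\le\gamma(c-c_0)^2+\eta^2/(4\gamma)$.
Therefore
\[
\V(m)\ \ge\ \|r-\sqrt c\,\|_{H^1}^2+\gamma(c-c_0)^2 .
\]
On the other hand, \eqref{e:rq} shows that
\[
N(m)=(r+\sqrt c\,)(r-\sqrt c\,)-(c-c_0)(w^2-1).
\]
The functions $r-\sqrt c$ and $w^2-1$ are bounded in $H^1$ uniformly for $\rho(m)\le\delta$. It follows
that $\|N(m)\|_{H^1}^2\le C\,\V(m)$, and Lemma~\ref{L:res} completes the proof.
\end{proof}

\subsection{Orbital Stability Result}

We state the theorem for a general background. It is \cite[Theorem 4.5]{EJL} with the spectral and
slope hypotheses removed.

\begin{theorem}[Main Result]\label{T:main}
Let $c>0$ and $0<k<\sqrt c/2$, and let $\mu$ be the momentum density of the smooth solitary wave with
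speed $c$ and background $k$. There are constants $\eps,C>0$ with the following property. If
$v\in H^1(\R)$ and $\|v\|_{H^1}\le\eps$, then the solution of \eqref{e:nov} with $m(\cdot,0)=\mu+v$
exists for all $t>0$ and satisfies
\[
\sup_{t>0}\ \inf_{x_0\in\R}\|m(\cdot,t)-\mu(\cdot-x_0)\|_{H^1}\le C\|v\|_{H^1}.
\]
\end{theorem}

\begin{proof}
Rescale so that $k=1$, and call the rescaled speed $c_0$. The smooth functional $\V$ vanishes at $\mu$,
and so does its derivative, by Lemma~\ref{L:crit}. Thus $\V(\mu+v)\le C\|v\|_{H^1}^2$ for small $v$.
Since $\V$ is conserved, Proposition~\ref{P:coercive} provides a constant $C_1\ge1$ such that
\[
\rho(m(\cdot,t))\le\delta\quad\Longrightarrow\quad\rho(m(\cdot,t))\le C_1\|v\|_{H^1}.
\]
Choose $\eps$ with $C_1\eps<\delta$. The continuous function $t\mapsto\rho(m(\cdot,t))$ starts below
$\delta$ and cannot take the value $\delta$. Hence the estimate holds for as long as the solution
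exists. In particular $\|m(\cdot,t)-1\|_{H^1}$ remains bounded, and the solution is global by
Proposition~\ref{P:cauchy}.
\end{proof}

\begin{remark}
Inequality \eqref{e:main} holds for every $m\in X$, and so it also characterizes the wave globally.
If $\G(m)=\G(\mu)$, then its left side equals $\F(\mu)-\F(m)$. Since $d$ is strictly convex on
$[4,\infty)$, its right side is positive unless $c(m)=c_0$ and $r\equiv\sqrt{c_0}$. In that case $u$ is a
nonconstant solution of \eqref{e:profile}. Thus the translates of $\mu$ are the only maximizers of $\F$
on $\{m\in X:\G(m)=\G(\mu)\}$.
\end{remark}

\appendix

\section{The Cauchy Problem}\label{S:cauchy}

This appendix replaces the well-posedness assumption made in \cite{EJL} and verifies the conservation
laws at the regularity of $X$. The method is the usual reduction to an ODE along characteristics;
compare \cite{Tiglay} for the periodic Novikov equation. By a solution we mean a function
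$m\in C([0,T];X)$ that satisfies \eqref{e:nov} in the sense of distributions. Such a function has
$m_t\in C([0,T];L^2)$.

\begin{proposition}\label{P:cauchy}
Each $m_0\in X$ is the initial value of a unique solution on $[0,T]$, where $T>0$ depends only on an
upper bound for $\|m_0-1\|_{H^1}$. The functionals $\F$ and $\G$ are constant along solutions.
\end{proposition}

\begin{proof}
Given a solution, let $y(\xi,t)$ solve $y_t=u^2(y,t)$ with $y(\xi,0)=\xi$, and put $J=y_\xi$. Then
$J_t=2\big((uu_x)\circ y\big)J$, and \eqref{e:nov} is equivalent to $m\circ y=m_0J^{-3/2}$. Let
$A_\pm=(u\pm u_x-1)\circ y$. Since $(1\mp\partial_x)(u\pm u_x)=m$, we obtain the closed system
\begin{equation}\label{e:ode}
J_t=\tfrac12\big[(1+A_+)^2-(1+A_-)^2\big]J,\qquad
A_\pm=(J\mp\partial_\xi)^{-1}\big[J(m_0J^{-3/2}-1)\big],
\end{equation}
with $J(\cdot,0)=1$. The operators $1\mp\partial_\xi$ are isometries from $H^1$ onto $L^2$. On the ball
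$\|J-1\|_{H^1}\le1/2$ we have $|J-1|\le1/2$, so a Neumann series shows that
$(J\mp\partial_\xi)^{-1}:L^2\to H^1$ exists, is uniformly bounded, and is Lipschitz in $J$. The vector
field in \eqref{e:ode} is therefore bounded and Lipschitz from this ball into $H^1$, with constants
controlled by $\|m_0-1\|_{H^1}$. Picard's theorem gives a unique $J\in1+C^1([0,T];H^1)$, and this proves
uniqueness for \eqref{e:nov}.

For existence, start from this $J$, and set $U=1+\frac12(A_++A_-)$ and $y=\xi+\int_0^tU^2\,dt'$. The
equations for $A_\pm$ give $U_\xi=\frac12J(A_+-A_-)$. Hence $(U^2)_\xi=J_t$ and $y_\xi=J$. The maps
$y(\cdot,t)$ are thus $C^1$ diffeomorphisms, and $y-\xi$ is continuous in $t$ with values in $H^2$. It
follows that $m:=(m_0J^{-3/2})\circ y^{-1}$ belongs to $C([0,T];X)$. Changing variables in the equations
for $A_\pm$ shows that $u\circ y=U$, so $m$ solves \eqref{e:nov}.

We turn to the conservation laws. By \eqref{e:nov},
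\[
\frac{d}{dt}\F(m)=2\int_\R(u-w)m_t\,dx=\int_\R\big(3u^2m^{2/3}-2u^3m\big)_x\,dx=0 .
\]
For $\G$, put $W=w\circ y=m_0^{-1/3}J^{1/2}$ and $B=(uu_x)\circ y$. Then $W_t=BW$ and $J_t=2BJ$ in $H^1$,
so we may differentiate $\G(m)=\int[W_\xi^2/J+(W-W^{-1})^2J]\,d\xi$ in time. Returning to the variable
$x$ and using $u_{xx}=u-w^{-3}$, we find
\begin{align*}
\frac{d}{dt}\G(m)&=\int_\R\big[(w^2)_x(uu_x)_x+4(w^2-1)uu_x\big]dx\\
&=\int_\R\big(w^2(u^2+u_x^2)+2u/w-2u^2\big)_x\,dx=0 .\qedhere
\end{align*}
\end{proof}

\end{document}
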